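# Crack growth in nearly linear time using random walkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ossadnik proposed to grow cracks with random walkers in order to reach the efficiency of diffusion limited aggregation. His method has no error control, while the methods that do solve the elastic problem need at least of order $N^2$ operations for a crack of $N$ particles. We construct a walker algorithm that is provably both accurate and fast. It grows an off-lattice, traction-free crack in an infinite plane under any uniform remote load. The growth rate is an arbitrary power $\eta>0$ of the largest principal stress in modulus, and the strengths in tension and compression may differ. The law of the whole growth history is reproduced within total variation distance $\varepsilon$, and each particle costs only a fixed power of $\log(N/\varepsilon)$ operations. No assumption is made on the shape or the fractal dimension of the crack.

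## 1 Introduction

Diffusion limited aggregation (DLA) [1] can be simulated on very large scales because the growth probabilities never have to be computed. One random walker selects the next site with the correct law.

Cracks also grow where a field is large, but this field solves the Lamé system. Roux [2] represented its solutions by walkers that carry products of matrices. Ossadnik [3] pointed out that these products fluctuate too strongly to be useful. He replaced them by a free-space Green's function and a relaunching rule, and obtained realistic off-lattice cracks of up to 20,000 particles. That method is heuristic: it is not known to reproduce the elastic stress.

Later random walk methods treat the Lamé system in a fixed domain [4,5]. For growing cracks there are low-rank Cholesky updates on lattices [6] and iterated conformal maps [7], and one can use fast integral equation solvers [8]. All of these evaluate the stress along the whole crack after each step, so $N$ steps cost at least of order $N^2$. The closest numerical result is that of Minden, Damle, Ho and Ying [9], who update a factorization in polylogarithmic time after a local change of geometry. Their bound rests on assumptions about numerical ranks, and a solve still takes linear time. We know of no earlier method that selects the next growth site accurately in sublinear time.

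Here we do this in polylogarithmic time. The exterior of any connected crack can be divided recursively into regions that communicate through very few unknowns. A growth step alters only a few of these regions, although it alters the stress everywhere. A walker then descends through the regions and computes the stress only along its own path.

Several ingredients are known. The short cuts come from the spanning tree argument for planar graphs of small radius [10]; related structure is used for hyperbolic graphs [11] and for conformal mapping [12]. We also use graded meshes [13], $hp$ finite elements [14], nested dissection [15] and topology trees [16]. Dong, Lee and Ye [17] maintain a solution implicitly along an elimination tree in linear programming. Sampling by descent with rejection goes back to [18], and the repeated compression of sums is the merge-and-reduce method [19] applied to $\ell_p$ coresets [20].

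Section 2 defines the growth process and explains the principle of the walk. Section 3 gives the algorithm, and section 4 proves the main theorem. Section 5 discusses its limits and section 6 summarizes. Four lemmas are proved in the appendix.

## 2 Relation between crack growth and random walks

A crack consists of particles of unit diameter with centres $P=\{x_1,\dots,x_n\}$, $n\le N$, at mutual distances at least 1. Each $x_j$ with $j\ge2$ is joined by a straight *bond* of length 1 to an earlier centre. The seed is $x_1=0$, $x_2=(0,1)$. Bonds meet only at common ends, at angles of at least $\pi/3$, and their union $K$ is a tree. Put
$$\Omega=\mathbb R^2\setminus K,\qquad d(x)=\operatorname{dist}(x,P),\qquad \Gamma=\{y:d(y)=1\}.$$
As in off-lattice DLA, $\Gamma$ is the set of possible centres for the next particle. Its length is at most $2\pi N$ and its distance from $K$ is at least $1/2$.

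A displacement $u$ has strain $e(u)$ and stress $\sigma(u)=\lambda\operatorname{tr}e(u)\,\mathbb 1+2\mu e(u)$, where $\mu>0$ and $\lambda+\mu>0$. The stress around the crack solves
$$\operatorname{Div}\sigma=0\ \text{in }\Omega,\qquad \sigma\cdot \vec n=0\ \text{on both faces of }K,\qquad \sigma\to\sigma^\infty\ \text{at infinity}.\tag{1}$$
We normalize $|\sigma^\infty|=1$. Positive constants $c,C$ depend only on $\lambda,\mu$ and the growth law, never on the crack.

The precise meaning of (1) is as follows. Let $V$ consist of the fields that lie in $H^1$ on bounded parts of $\Omega$ and have finite energy $\|w\|_a^2=a(w,w)$, where $a(v,w)=\int_\Omega\sigma(v):e(w)$. Cutting off the quadratic Airy function of $\sigma^\infty$ gives a smooth, symmetric, divergence-free field $\tau$ with $|\tau|\le C$. It equals $\sigma^\infty$ for $|x|<2N$ and vanishes for $|x|>4N$. By Korn's inequality and the Riesz theorem there is $v\in V$, unique up to a rigid motion, with
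$$a(v,w)=-\int_\Omega\tau:e(w)\quad(w\in V),\qquad \|v\|_a\le CN.\tag{2}$$
Let $u^\infty$ be a linear displacement with stress $\sigma^\infty$, and set $u=u^\infty+v$ and $\sigma=\sigma(u)$. If $w$ has bounded support, integration by parts allows $\tau$ to be replaced by $\sigma^\infty$ in (2). Hence $\int\sigma:e(w)=0$, which is the weak form of (1).

For $y\in\Gamma$ let $s=(s_1,s_2,s_3)$ be the components of $\sigma(y)$ in the frame given by the normal and tangent of $\Gamma$. In the **growth process**, a particle appears in the length element $dy$ of $\Gamma$ at rate $g(s)\,dy$. It is bonded to the nearest centre, and the stress relaxes at once. We assume that for some $\eta>0$ and some non-empty $J\subset\{1,2,3\}$,
$$c\sum_{j\in J}|s_j|^\eta\le g(s)\le C\sum_{j\in J}|s_j|^\eta.\tag{3}$$
With $\kappa=\min(\eta,1)$, we also assume
$$|g(s)-g(s')|\le C(1+|s|)^\eta|s-s'|^\kappa\qquad\text{for }|s-s'|\le1.\tag{4}$$

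One example is $g=|\sigma_\parallel|^\eta$, where $\sigma_\parallel$ is the tangential stress. Another follows [3] in comparing the principal stresses $\sigma_1\ge\sigma_2$ with two strengths $\sigma_c<0<\sigma_t$:
$$g=\max(\sigma_1/\sigma_t,\ \sigma_2/\sigma_c)^\eta.\tag{5}$$
For this law $J=\{1,2,3\}$.

Roux's walker chooses its steps without regard to the vector it carries, and this causes the fluctuations. We let the vector steer the walk. Suppose that $\Gamma$ is cut into arcs, which are the leaves of a rooted tree. Suppose that a short vector $\xi_W$ determines the stress on all arcs below the node $W$, and that $\xi_{W'}=Q_{W'W}\xi_W$ for each child $W'$. Suppose finally that we have functions $F_W\ge0$ with
$$\sum_{W'}F_{W'}(Q_{W'W}\xi)\ \le\ F_W(\xi)\ \le\ (1+\alpha)\sum_{W'}F_{W'}(Q_{W'W}\xi)\qquad\text{for all }\xi.\tag{6}$$

Let a walker move from $W$ to $W'$ with probability $F_{W'}(\xi_{W'})/F_W(\xi_W)$, and let it be discarded with the remaining probability. The probabilities telescope, so it reaches the arc $I$ with probability proportional to $F_I(\xi_I)$. It carries no statistical weight. Moreover, (6) holds for *all* $\xi$, so it stays true when growth elsewhere changes the load on $W$.

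## 3 Algorithm

We now build such a tree. Fix a stress accuracy $0<\delta<1/2$. Integers $p$ and $\ell$, with $4^\ell\ge N$, will be chosen in Lemma 3. Put $L=8\cdot4^\ell$ and $S=[-L,L]^2$.

**1. The mesh.** Let
$$X=P\cup\bigcup_{k\ge0}\{z\in4^k\mathbb Z^2:\ 1\le d(z)\le16\cdot4^k\}.$$
Take the Delaunay cells of $X$, and triangulate any cell with more than three vertices by a fixed rule. Let $\mathcal T$ be the set of triangles in $S$. The *parent* of a vertex $z\notin P$ is its neighbour in $\mathcal T$ with the smallest $d$, ties being broken lexicographically.

**Lemma 1.** *The triangles of $\mathcal T$ tile $S$, their angles are at least $c$, and $\partial S$ consists of 64 edges. Every bond is an edge. From any vertex, the chain of parents reaches $P$ in $O(\log L)$ steps. Adding a particle changes $O(\log L)$ triangles and parents, and the changes can be found in time polynomial in $\log L$.*

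**2. The regions.** The bonds and the edges to parents form a spanning tree $\mathcal B$ of the mesh. Call the other edges *gates*. By planar duality, the gates join the triangles and the exterior of $S$ into a tree. Deleting the exterior leaves a forest of degree at most three. It has at most 64 components, each with one gate on $\partial S$.

We use Frederickson's theorem [16]. In a forest of degree at most three with $n$ nodes, one can maintain for each component a hierarchy of height $O(\log n)$ with these properties:

- Its members are connected sets of nodes, each left by at most three edges of the forest.
- The top member is the component, and the bottom members are single nodes. Every member above the bottom is the disjoint union of one or two children.
- Inserting or deleting an edge, within this class of forests, takes $O(\log n)$ time in the worst case and changes $O(\log n)$ members.

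We call the members *regions*, and add a root $S$ whose children are the components. There are $O(L^2)$ triangles, so the height is at most some $H=O(\log L)$.

**Lemma 2.** *The boundary of every region contains only $O(\log L)$ edges that are not bonds.*

*Proof.* This is clear for the root. Any other region $W$ is connected in the dual tree and is left by at most four gates. Deleting a gate splits the dual tree in two. By planar duality, the mesh edges between the two parts form the cycle that this gate closes in $\mathcal B$.

Each face outside $W$ lies beyond one of the gates leaving $W$. The boundary of $W$ is therefore contained in at most four such cycles. Each cycle consists of the gate, parts of the parent chains of its two ends, and bonds. Lemma 1 bounds the length of the chains. ∎

A region may be bounded by very many bonds, but these transmit no force.

**3. The matrices.** Divide each triangle into four by joining the midpoints of its sides. At a corner that belongs to $P$, make further cuts parallel to the opposite side, at the fractions $2^{-2},\dots,2^{-p}$ of the height. Split each resulting trapezoid along a diagonal, by a fixed rule, and call the innermost triangle a *core*. Finally cut every piece into $m^2$ congruent triangles, the *elements*. The constant $m$ is fixed in the appendix. The elements form a conforming mesh with angles at least $c$.

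Let $V_p$ be the space of fields that are continuous in $\Omega$, polynomial of degree at most $p$ on each element, and zero outside $S$. Let $\tilde v\in V_p$ minimize
$$E(w)=\int_{S\setminus K}\big(\tfrac12\sigma(w)+\sigma^\infty\big):e(w).$$
By (2), $\tilde v$ is the $a$-orthogonal projection of $v$ onto $V_p$. Put $\tilde\sigma=\sigma^\infty+\sigma(\tilde v)$, and let $\tilde g(y)$ be the growth rate computed from $\tilde\sigma$.

**Lemma 3.** *One can choose $p$ and $\log L$ of size $O(\log(N/\delta))$ so that, for every crack of at most $N$ particles, $\|v-\tilde v\|_a\le\delta$ and*
$$|\tilde\sigma-\sigma|\le\delta,\qquad|\sigma|\le CN\qquad\text{on }\Gamma.$$

The unknowns are the values at the Lagrange nodes. A node on $K$ has one copy for each sector from which it can be approached. An unknown is *shared* by $W$ if it belongs both to a triangle in $W$ and to one outside.

The triangles that carry a given unknown are connected across edges through its node that are not bonds. A shared unknown therefore lies on one of the edges counted in Lemma 2, and each such edge carries $O(p^2)$ unknowns. Let $\xi_W$ list the shared unknowns, followed by a constant entry 1 that accounts for the load. Its dimension is at most $D=O(p^2\log L)$.

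Minimizing the part of $E$ that belongs to $W$ over the unshared unknowns gives a quadratic form $E_W(\xi_W)$. For a triangle we compute it directly. For a larger region we add the forms of the children and eliminate the unknowns that are no longer shared.

The stiffness matrix is positive definite, because $\Omega$ is connected and fields in $V_p$ vanish outside $S$. The same holds for its principal submatrices and their Schur complements. Each elimination therefore has a unique solution, which is linear in $\xi_W$:
$$\xi_{W'}=Q_{W'W}\,\xi_W.\tag{7}$$
We store $E_W$ and these matrices at $W$. Starting from $\xi_S=(1)$, repeated use of (7) gives the values of $\tilde v$. On a triangle $\Delta$, the stress $\tilde\sigma$ is a known linear function of $\xi_\Delta$.

**4. The functions $F_W$.** Call a function $\xi\mapsto\sum_i|a_i\cdot\xi|^\eta$ a *power sum*. Power sums are preserved by addition, positive multiples and linear substitutions.

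A triangle $\Delta$ that meets $\Gamma$ has diameter of order one (see A.1). Only $O(1)$ of its elements and $O(1)$ unit circles are involved in $\Gamma\cap\Delta$. Cut this set into $O(p)$ arcs $I$ of length $|I|\le1/p$, each on one circle and in one element.

On such an arc, a component $\tilde s_j$ of $\tilde\sigma$ is a trigonometric polynomial of degree at most $q=p+1$ in the angle $\theta$ from the midpoint. Put $t=\tan(\theta/2)\in[-t_0,t_0]$. Then
$$\tilde s_j=\frac{R(t)}{(1+t^2)^q},\qquad \deg R\le2q,\qquad 1\le(1+t^2)^q\le2.$$
Markov's inequality gives $|R'|\le4q^2t_0^{-1}\max|R|$. Hence $|\tilde s_j|\ge\frac14\max_I|\tilde s_j|$ whenever $t$ is within $t_0/(8q^2)$ of a maximum point of $|R|$.

Place $8q^2+1$ equally spaced probes in $[-t_0,t_0]$. The last inequality holds at one probe at least, and on a fraction $c/p^2$ of $I$. Define
$$F_I(\xi_\Delta)=C_0|I|\sum_{\text{probes}}\ \sum_{j\in J}|\tilde s_j|^\eta.$$
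By (3), a suitable constant $C_0$ gives
$$|I|\sup_I\tilde g\ \le\ F_I\ \le\ Cp^4\int_I\tilde g\,dy.\tag{8}$$
We treat the arcs as children of $\Delta$, with $Q$ the identity, and set $F_\Delta=\sum_IF_I$. This power sum has $O(p^3)$ terms. For larger regions the sums must be compressed.

**Lemma 4.** *Let $F$ be a power sum of $n$ terms on $\mathbb R^D$, and let $0<\alpha,\beta\le1/2$. A randomized procedure, of cost polynomial in $n$, $D$, $1/\alpha$ and $\log(1/\beta)$, returns a power sum $\hat F$ with at most*
$$CD^{\eta+2}\alpha^{-2}\log^2\frac{nD}{\alpha\beta}$$
*terms. With probability at least $1-\beta$, one has $F\le\hat F\le(1+\alpha)F$ on all of $\mathbb R^D$.*

Take $\alpha=1/(2H)$. We obtain $F_W$ by applying Lemma 4, with fresh random numbers, to $\sum_{W'}F_{W'}(Q_{W'W}\xi)$. If the compression succeeds, (6) holds.

**5. The walk.** Advance the clock by an exponential time of rate $F_S(1)$, and stop if this rate is zero. Launch a walker from the root with the vector $(1)$ and let it descend as in section 2. If it reaches an arc $I$, choose $y$ uniformly in $I$. The walker sticks there with probability $|I|\,\tilde g(y)/F_I$, which is at most one by (8). Repeat this step until a walker sticks.

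**6. Growth.** Add the particle at $y$ and update the mesh and the parents. Update the hierarchy, deleting the obsolete edges of the forest before inserting the new ones. Mark every triangle that is new, shares a vertex with a new one, or comes within distance 2 of $y$. Then recompute $E$, $Q$ and $F$, from the bottom up, for the marked triangles, the changed regions and all their ancestors.

## 4 Results

### 4.1 Basic results

We count operations on real numbers: arithmetic, comparisons, elementary functions, evaluations of $g$ and draws of a uniform random number. The *history* of the process is the list of positions and arrival times of its particles.

**Theorem.** *Let $g$ satisfy (3) and (4), and let $N\ge2$ and $0<\varepsilon<1/2$. There is an exponent $b$, depending only on $\eta$, such that the following holds.*

*(a) Let $T\ge1$ and $\Lambda=\log(NT/\varepsilon)$. The history up to the $N$-th particle or up to time $T$, whichever comes first, can be sampled within total variation distance $\varepsilon$. Each particle costs at most $C\Lambda^b$ operations in the worst case.*

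*(b) If $J=\{1,2,3\}$, and in particular for the law (5), no time limit is needed. A crack of $N$ particles and its history can be sampled within total variation distance $\varepsilon$ in at most $CN\log^b(N/\varepsilon)$ operations.*

*Proof of (a).* Choose $\delta$ by $\delta^\kappa=c\,\varepsilon/(TN^{1+\eta})$, with $c$ small. Then $p$, $\log L$ and $H$ are $O(\Lambda)$, and $D=O(\Lambda^3)$.

*The stored data stay valid.* A growth step changes $\Gamma$ only within distance 1 of $y$, and the new bond lies there too. An unmarked triangle therefore keeps its elements and its arcs, and each of its unknowns is carried by the same triangles as before. A region that is not recomputed has unchanged descendants and contains no marked triangle. Its shared unknowns, its form $E_W$, its matrices and inequality (6) are thus unaffected.

*Cost of an update.* By Lemma 1, $O(\Lambda)$ triangles are marked and $O(\Lambda)$ edges of the forest change. So $O(\Lambda^3)$ regions are recomputed, ancestors included. The mesh of the seed has $O(\Lambda)$ triangles. There are therefore at most $CN\Lambda^3$ compressions in all, and we take $\beta=\varepsilon/(3CN\Lambda^3)$.

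Choose $\nu$ at least as large as the number of terms of any $F_\Delta$, and such that the bound of Lemma 4 for $n=64\nu$ is at most $\nu$. That bound is only logarithmic in $n$, so a $\nu$ polynomial in $\Lambda$ suffices. By induction, every stored sum has at most $\nu$ terms. Recomputing a region and running a walker therefore both take time polynomial in $\Lambda$.

*The law of a step.* Consider an ideal run in which every failed compression is replaced by the uncompressed sum. In this run (6) always holds. Given the entire past, a walker sticks in $dy\subset I$ with probability
$$\frac{F_I}{F_S(1)}\cdot\frac{dy}{|I|}\cdot\frac{|I|\,\tilde g(y)}{F_I}=\frac{\tilde g(y)\,dy}{F_S(1)}.\tag{9}$$
Walkers are launched at rate $F_S(1)$. The ideal run is therefore *exactly* the growth process with rate $\tilde g$. Each compression fails with conditional probability at most $\beta$, so failures separate the real run from the ideal one with probability at most $\varepsilon/3$.

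*The number of walkers.* By (6) and (8),
$$F_S(1)\le(1+\alpha)^H\sum_IF_I\le Cp^4\int_\Gamma\tilde g\,dy.$$
Each walker thus sticks with probability at least $c/p^4$. We abort the run if $Cp^4\log(3N/\varepsilon)$ successive walkers fail to stick. For large $C$ this has probability at most $\varepsilon/3$ over the whole ideal run, and it makes the cost bound deterministic.

*Comparison with the true process.* Couple the processes with rates $g$ and $\tilde g$ by letting them make the same jump at rate $\min(g,\tilde g)$ as long as they agree. By (4) and Lemma 3 they separate at rate at most
$$\int_\Gamma|g-\tilde g|\,dy\le CN^{1+\eta}\delta^\kappa\le\frac{\varepsilon}{3T}.$$
The three error probabilities add up to at most $\varepsilon$. ∎

For part (b) we must know that the crack cannot come to rest.

**Lemma 5.** *If $J=\{1,2,3\}$, every crack of at most $N$ particles has $\int_\Gamma g\,dy\ge cN^{-2\eta-3}$.*

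*Proof of (b).* By Lemma 5, the expected time to reach $N$ particles is at most $CN^{2\eta+4}$. This time exceeds $T=2CN^{2\eta+4}/\varepsilon$ with probability at most $\varepsilon/2$. Apply (a) with this $T$ and with $\varepsilon/2$. ∎

### 4.2 Fatigue

In [3] damage accumulates in counters before the crack advances. A scalar version of this rule fits our algorithm. Let hits arrive on $\Gamma$ at rate $g$, and let each hit raise the counter of the nearest particle. When a counter reaches $k$, the crack grows at the position of that hit and the counter is cleared.

At most $2kN$ hits occur: at most $kN$ have been cleared, and at most $kN$ remain in the counters. Equation (9) and the coupling apply to hits without change. The theorem therefore holds for this process with total cost $CkN\Lambda^b$, where $N$ is replaced by $kN$ in the logarithm.

### 4.3 Released energy

The method of [3] gives no access to the elastic energy $\frac12\|v\|_a^2$ released by the crack. Here it can be read at the root after every step. Indeed $E_S(1)=E(\tilde v)=-\frac12\|\tilde v\|_a^2$, and orthogonality gives
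$$0\le\tfrac12\|v\|_a^2+E_S(1)=\tfrac12\|v-\tilde v\|_a^2\le\tfrac12\delta^2.$$

## 5 Discussion

Writing down the crack already takes $N$ operations, so the cost is optimal up to logarithmic factors. The bound covers needles, dendrites and compact clusters alike. The mesh is built from square grids, but the error is measured against the continuum process. Any lattice effect therefore changes the probability of any event by at most $\varepsilon$.

The result has three limits. First, the exponent $b$ is large and we have not optimized it. Rounding errors are not analysed, and no simulations were made. We make no claim about speed at present-day sizes.

Second, the lower bound in (3) excludes laws with a dead zone, such as $g'=(\sigma_\parallel-\sigma_0)_+^\eta$ with $\sigma_0\ge0$, which is used in [7]. Such a law satisfies (4) and is dominated by $g=|\sigma_\parallel|^\eta$. If we use $g'$ in the sticking probability and remove the limit on the number of walkers, the proof of accuracy is unchanged. However, the expected number of walkers per particle is multiplied by $\int\tilde g/\int\tilde g'$, and we have no bound for this ratio.

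Third, Lemma 2 uses both planarity and the connectedness of the crack. It does not cover diffuse damage or three dimensions.

## 6 Summary

Stress-driven growth of a connected crack in the plane can be sampled by random walkers at polylogarithmic cost per particle, with a proven error bound for the whole history. This lowers the cost of an accurate simulation from at least quadratic to nearly linear. As in Roux's construction, each walker multiplies a vector by matrices. Because that vector also determines the walker's steps, no fluctuating weight arises.

## Appendix

### A.1 Proof of Lemma 1

Put $h=\max(1,d)$. We claim that for distinct $z,z'\in X$ and for every $x\in\mathbb R^2$,
$$|z-z'|\ge\max(1,h(z)/17),\qquad\operatorname{dist}(x,X)\le\max(2,d(x)/5).\tag{10}$$
The first bound is clear if $z$ or $z'$ is in $P$. Grid points of levels $k,k'$ satisfy
$$|z-z'|\ge4^{\min(k,k')}\ge\tfrac1{16}\min(d(z),d(z'))\ge\tfrac1{16}\big(d(z)-|z-z'|\big),$$
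which gives the remaining case.

The second bound is clear if $d(x)\le2$. Otherwise take the least $k\ge0$ with $d(x)\le15\cdot4^k$, and let $z$ be a nearest point of $4^k\mathbb Z^2$. Then $|z-x|\le4^k/\sqrt2$. This is less than 1 if $k=0$, and less than $d(x)/5$ if $k\ge1$. In both cases $1\le d(z)\le16\cdot4^k$, so $z\in X$.

*Shape.* Let a Delaunay circumdisc of radius $\rho$ contain $x$. Applying (10) at its centre gives $\rho\le\max(2,d(x)/4)\le2h(x)$. Taking $x$ to be a vertex shows that all sides are at least $\rho/34$. So the angles are bounded below, and $h$ is comparable to $\rho$ on the disc.

Every closed circumdisc containing $x$ lies within distance $\max(4,d(x)/2)$ of $x$. By (10) this neighbourhood contains $O(1)$ points of $X$. Hence $x$ lies in $O(1)$ circumdiscs.

Every point of the closed disc having a bond as diameter is within $1/\sqrt2$ of an end of that bond. The disc thus contains no other point of $X$, and the bond is a Delaunay edge. In the annulus $5\cdot4^\ell<|z|\le16\cdot4^\ell$ the set $X$ coincides with $4^\ell\mathbb Z^2$. The grid squares along $\partial S$ are therefore Delaunay cells. It follows that $\partial S$ has 64 edges and that $\mathcal T$ is a Delaunay triangulation of $X\cap S$.

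*Parents.* Let $z\notin P$ be a vertex and $x$ a nearest centre. The point $z^*=z+\frac23(x-z)$ is outside the Voronoi cell of $z$. Some neighbour $z+w$ is thus closer to $z^*$ than $z$ is, which means $|w|^2<\frac43\,w\cdot(x-z)$. Therefore
$$d(z+w)^2\le|z+w-x|^2<d(z)^2-\tfrac12|w|^2\le\big(1-\tfrac1{578}\big)d(z)^2.$$
Since $1\le d\le2L$ at vertices outside $P$, chains have length $O(\log L)$.

*Updates.* Let $y$ be added. Let $Y$ consist of $y$ and all $z\in4^k\mathbb Z^2\cap S$ with $k\le\ell$ and $|z-y|\le16\cdot4^k$. This set has $O(\log L)$ points and includes all of $4^\ell\mathbb Z^2\cap S$.

A point that enters $X\cap S$, or a vertex whose $d$ changes, has the new value $d(z)=|z-y|$. A point that leaves has $|z-y|<1$. All these points lie in $Y$.

A Delaunay cell can appear or disappear only if its closed circumdisc contains an entering or leaving point $z$. There are $O(1)$ such cells for each $z$, and they are determined by the neighbourhood of $z$ described above. (The old and new values of $d$ differ by at most 1.) The grid vertices in this neighbourhood lie on one grid of spacing comparable to $h(z)$. They and the nearby centres are found by $O(1)$ queries to a balanced search tree, in which centres are filed by unit square. Finally, parents can change only at vertices of new triangles, at points of $Y$ and at their neighbours. ∎

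### A.2 Proof of Lemma 3

Write $\|\cdot\|_G$ for the norm of $L^2(G\cap\Omega)$. Korn's inequality provides a rigid motion $r$ with
$$\|\nabla(w-r)\|_G+(\operatorname{diam}G)^{-1}\|w-r\|_G\le C\|e(w)\|_G.\tag{11}$$
We use it on annuli of fixed ratio, on their sectors of opening between $\pi/3$ and $2\pi$, and on fans of elements joined along edges. The constant is uniform, because each of these sets is, after scaling, a chain of boundedly many uniformly Lipschitz pieces.

*Decay at centres and at infinity.* We use hole filling [21]. Fix a sector between consecutive bonds at $x_i$. For $\rho\le1/2$, let $A(\rho)$ be the integral of $|e(u)|^2$ over the part of the sector within distance $\rho$ of $x_i$.

Test (1) with $\zeta(u-r)$ on this sector. Here the cutoff $\zeta$ falls from 1 to 0 between the radii $\rho/2$ and $\rho$, and $r$ comes from (11) on that annular sector. This gives $A(\rho/2)\le C\,(A(\rho)-A(\rho/2))$, so $A$ decays geometrically. The same argument applies to (2) outside the radius $4N$, with a cutoff equal to 1 near infinity. Thus, for a constant $\gamma>0$,
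$$\|e(u)\|_{B(x_i,\rho)}\le CN\rho^\gamma\quad(\rho\le\tfrac12),\qquad\|e(v)\|_{\{|x|>\rho\}}\le CN(N/\rho)^\gamma\quad(\rho\ge4N).\tag{12}$$

*Analyticity.* We use the following classical estimate [22,23]. Let $u$ solve the Lamé system in a disc $G$ of radius $\rho$, or in a half-disc $G$ with traction-free diameter. Then on the concentric disc or half-disc of radius $\rho/2$,
$$|e(u)|\le C\rho^{-1}\|e(u)\|_G,\qquad|\nabla^ku|\le k!\,(C/\rho)^k\|e(u)\|_G\quad(k\ge2).\tag{13}$$
Together with (2), this gives
$$|\sigma|+|\nabla\sigma|\le CN\qquad\text{wherever }d\ge3/4.\tag{14}$$

By the angle bound in Lemma 1, an interior point $x$ of a bond is the centre of a disc of radius $c\,d(x)$ that meets $K$ only in a diameter. Hence (13) applies at every $x\in S\setminus P$ with $\rho$ comparable to $d(x)$, with one-sided values on $K$. On these discs $\|e(u)\|\le CL$, so
$$|\nabla^kv(x)|\le CL\,k!\,(C/d(x))^k\qquad(k\ge2).\tag{15}$$

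By construction, an element outside the cores has diameter at most $C/m$ times the minimum of $d$ on it. Let $\pi$ be the Taylor polynomial of $v$ of degree $p-1$ at a vertex of such an element $G$. If the constant $m$ is large enough, (15) yields
$$|v-\pi|+(\operatorname{diam}G)\,|\nabla(v-\pi)|\le CL\,2^{-p}\qquad\text{on }G.\tag{16}$$

*Approximation.* We use a partition of unity [14]. Let $\varphi_z$ be the piecewise linear hat functions of the elements, with one copy for each sector at a vertex on $K$. Let $\omega_z$ be the support of $\varphi_z$. For polynomials $\pi_z$ of degree at most $p-1$, the field $w=\sum\varphi_z\pi_z$ satisfies
$$\|e(v-w)\|_S\le C\sum_z\mathrm{err}_z,\qquad \mathrm{err}_z=\|\nabla(v-\pi_z)\|_{\omega_z}+\frac{\|v-\pi_z\|_{\omega_z}}{\operatorname{diam}\omega_z}.$$
We choose the polynomials as follows.

- At the $O(1)$ vertices on $\partial S$, take the single rigid motion $r$ that (11) provides for $v$ on $L/2<|x|<2L$. By (12), $\mathrm{err}_z\le CN(N/L)^\gamma$.
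- At the $O(N)$ vertices in closed cores, take $\pi_z=r_z-u^\infty$, where (11) provides $r_z$ for $u$ on $\omega_z$. By (12), $\mathrm{err}_z\le CN2^{-\gamma p}$.
- At the remaining $O(pL^2)$ vertices, take the Taylor polynomial. By (16), $\mathrm{err}_z\le CL2^{-p}$.

The field $w-r$ vanishes on $\partial S$, so its extension by zero lies in $V_p$. Outside $S$ we use (12) once more. Since $\tilde v$ is the best approximation in energy,
$$\|v-\tilde v\|_a\le C\big(N(N/L)^\gamma+N^22^{-\gamma p}+pL^32^{-p}\big).\tag{17}$$

For $p\ge C$, an element $G$ that meets $\Gamma$ lies outside the cores and has diameter of order one. Polynomials $f$ of degree at most $p$ satisfy the inverse inequality $\sup_G|f|\le Cp^2\|f\|_G$. Apply it to $e(\tilde v-\pi)$, with $\pi$ as in (16). This gives
$$|\tilde\sigma-\sigma|\le Cp^2\big(\|v-\tilde v\|_a+L2^{-p}\big)\qquad\text{on }G.\tag{18}$$
Take $p=\lceil C_1\log L\rceil$ and $L$ of order $(N/\delta)^{C_2}$, with $C_1$ and then $C_2$ large. The right sides of (17) and (18) are then at most $\delta$. ∎

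### A.3 Proof of Lemma 4

This is importance sampling as in [20], with the peeling argument of [24]. We give the proof in order to cover all $\eta>0$.

Discard the vectors $a_i$ that are zero. Any finite set of vectors contains a basis of its span in which all its members have coefficients of modulus at most 2, and such a basis can be found in polynomial time [25]. Remove such a basis from the $a_i$ and repeat. This divides the vectors into layers of size at most $D$.

If $a_i$ lies in layer $k_i$, each of the first $k_i$ layers contains a vector $a$ with $|a_i\cdot\xi|\le2D\,|a\cdot\xi|$. Hence
$$|a_i\cdot\xi|^\eta\le(2D)^\eta F(\xi)/k_i.$$
Put $Z=\sum_i1/k_i\le D(1+\log n)$ and $q_i=1/(Zk_i)$. Draw $\nu$ independent indices with law $q$, and let $F'$ be the average of the corresponding terms $|a_i\cdot\xi|^\eta/q_i$. Each term has mean $F(\xi)$ and is at most $(2D)^\eta ZF(\xi)$. For fixed $\xi$, Chernoff's bound gives
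$$\Pr\big(|F'(\xi)-F(\xi)|>\alpha F(\xi)/8\big)\le2\exp\big(-c\,\nu\alpha^2/(D^\eta Z)\big).$$

Both sums depend only on the coordinates $a\cdot\xi$ with $a$ in the first layer. By homogeneity we may assume that the largest of these has modulus 1. On this set $F\ge1$, and each $a_i\cdot\xi$ is bounded by $2D$ and is $2D$-Lipschitz. Since $1/q_i\le n^2$, both sums are Hölder continuous with exponent $\kappa$ and constant $Cn^2D^\eta$.

A net of $(CnD/\alpha)^{CD}$ points therefore suffices: relative error $\alpha/8$ on the net implies relative error $\alpha/4$ everywhere. With $\nu$ as in the lemma, a union bound shows that this holds with probability at least $1-\beta$. Return $\hat F=F'/(1-\alpha/4)$. ∎

### A.4 Proof of Lemma 5

For $0\le\rho\le1$ let $G_\rho$ be the unbounded component of $\{d>1+\rho\}$. Then $\partial G_0\subset\Gamma$. Let $M=\max_{\partial G_0}|\sigma|$.

The trace $\Theta=\operatorname{tr}\sigma$ is harmonic and tends to $\operatorname{tr}\sigma^\infty$ at infinity. By the maximum principle on the Riemann sphere, $|\Theta|\le2M$ in $G_0$ and $|\operatorname{tr}\sigma^\infty|\le2M$. By the Kolosov formulas [22], in the complex coordinate $z$ the function
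$$\psi=\sigma_{yy}-\sigma_{xx}+2i\sigma_{xy}-\bar z\,\partial_z\Theta$$
is holomorphic in $\Omega$. Since $\partial_z\Theta=O(|z|^{-2})$, it tends to $\sigma^\infty_{yy}-\sigma^\infty_{xx}+2i\sigma^\infty_{xy}$.

Let $\rho>0$ and $z\in\partial G_\rho$. The open disc of radius $\rho$ about $z$ lies in $G_0$ and touches $\partial G_0$. Hence $|\partial_z\Theta(z)|\le CM/\rho$, and (14) gives $|\sigma(z)|\le M+CN\rho$. Also $|z|\le2N$. The maximum principle for $\psi$ in $G_\rho$, together with the bound on the trace, now gives
$$1=|\sigma^\infty|\le CN(\rho+M/\rho).$$
Choosing $\rho=c/N$ yields $M\ge cN^{-2}$.

Let $M$ be attained at $y\in\partial G_0$. By (14), $|\sigma|\ge M/2$ within distance $\rho_0=cN^{-3}$ of $y$. Each circle about $y$ of radius less than $\rho_0$ meets both $\{d<1\}$ and the connected unbounded set $G_0$, so it meets $\Gamma$. Thus $\Gamma$ has length at least $\rho_0$ in this disc. By (3),
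$$\int_\Gamma g\,dy\ge cM^\eta\rho_0\ge cN^{-2\eta-3}.\qquad∎$$
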